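\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equilateral sets and explicit splitting functions]
{Equilateral sets in $C(K)$ spaces:\\ a short proof of undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of P. Koszmider's theorem that ZFC does not decide
whether every nonseparable Banach space $C(K)$ has an uncountable equilateral set.
The consistent counterexample is obtained by splitting the unit interval at the
points of a strongly Luzin set, with all splitting functions given by one formula.
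In the resulting $C(K)$, every uncountable set of diameter $d$ has two elements at
distance less than $d/2+\varepsilon$, for each $\varepsilon>0$. This excludes both
uncountable equilateral sets and uncountable $(1+\varepsilon)$-separated subsets of
the unit ball. In the opposite direction, we obtain an uncountable $2$-equilateral set in the
unit sphere of every nonseparable $C(K)$ from the productivity of the countable
chain condition, a consequence of Martin's axiom with the failure of the continuum hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the distances which must occur in uncountable
subsets of a space $C(K)$, the Banach space of continuous real functions on a compact
Hausdorff space $K$ under the supremum norm. Given $r>0$, a set of vectors is called
$r$-equilateral if all distances between its distinct elements equal $r$, and $r$-separated
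if they all exceed $r$. Equilateral means $r$-equilateral for some $r$.

Elton and Odell \cite{eltonodell} found an infinite $(1+\varepsilon)$-separated set, for some
$\varepsilon>0$, in the unit sphere of every infinite dimensional Banach space, while Terenzi
\cite{terenzi} showed that infinite equilateral sets need not exist.
Mercourakis and Vassiliadis \cite{mv} found uncountable sets of both kinds in many
nonseparable spaces $C(K)$ and asked whether all of them have such sets. Koszmider \cite{equi} proved
that this is undecidable. Consistently, there is a nonseparable $C(K)$ with no uncountable
equilateral set and, for every $\varepsilon>0$, no uncountable $(1+\varepsilon)$-separated
set in the unit ball. But under Martin's axiom (MA) and the negation of the continuum hypothesis (CH),
the unit sphere of every nonseparable $C(K)$ has an uncountable $2$-equilateral set.
Later, in \cite[Theorem 8]{ramsey}, he obtained his example from CH, indeed from a weaker
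hypothesis, and showed that it also lacks uncountable approximately equilateral sets.
Outside the class of $C(K)$ spaces there are examples in ZFC \cite{wark}.

We prove both halves of Koszmider's theorem (Theorems \ref{example} and \ref{martin}) without
using any result from these papers. Our contribution is the proof. In particular,
we do not claim the existence of an example under CH as new.

In Section 2 we recall the connectedly split intervals of \cite{equi}, a form of
Fedorchuk's resolutions \cite{fedorchuk}. In place of the global representation of functions in
\cite[Lemma 2.4]{equi} we use a local approximation (Lemma \ref{local}), which
needs only compactness and the Weierstrass theorem in one variable.

In Section 3 we weaken the anti-Ramsey property of \cite{equi} and show that it still yields,
in every uncountable bounded set, two elements at distance at most about half of the diameter
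(Theorem \ref{main}). The idea of using the property twice, at an endpoint and at the
midpoint of the range of a polynomial, is from \cite[Proposition 3.2]{equi}.
Comparing with the diameter removes the need for the auxiliary oscillation constant of
\cite{equi}, and it handles equilateral and separated sets together.
Theorem \ref{main} contains \cite[Theorem 3.3]{equi}.

The main simplification is in Section 4. The splitting functions of \cite{equi} are built
from finite approximations by a forcing designed for the purpose. For the weaker property they
can be written down: they are cosines of the logarithm of an ultrametric distance.
The ultrametric inequality replaces the amalgamation of conditions, and set theory is needed
only to supply a classical object, a strongly Luzin set.
Splitting the points of a Luzin set by explicit functions goes back to Filippov
\cite{filippov} (see also \cite{kunenloc, reflection}), and strong colorings were derived
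from strongly Luzin sets by Todorcevic \cite{partition} (see also \cite{krs}).
Our ultrametric is a variant of the usual coding of a tree by a continuous
function, as in \cite{legall}.

Section 5 treats Martin's axiom. As in \cite{mv, equi}, we look for an uncountable
antichain of pairs of disjoint closed sets. The square of this partial order has one in ZFC.
This is essentially the construction of equilateral sets in $C(K\times\{0,1\})$ by
C\'uth, Kurka and Vejnar \cite{ckv} (compare also \cite{kania}). It makes unnecessary the reductions
in \cite{equi} to weight $\omega_1$ and to hereditarily Lindel\"of spaces.

For set theory we refer to \cite{jech, kunen}. A rational interval is the intersection of $[0,1]$ with
an open interval with rational endpoints. For $m\geq1$, an \emph{$m$-array} in a set $E$ is a family
$(x_i^\alpha: 1\leq i\leq m,\ \alpha<\omega_1)$ of pairwise distinct elements of $E$.
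Its \emph{rows} are the tuples $(x_1^\alpha,\dots,x_m^\alpha)$.

\section{Split intervals and local approximation}

\begin{definition}[\cite{equi}]\label{split}
Let $E\subseteq[0,1]$ be uncountable, and for each $x\in E$ let
$f_x:[0,1]\setminus\{x\}\rightarrow[-1,1]$ be continuous. The \emph{connectedly split interval}
induced by the \emph{splitting functions} $(f_x)_{x\in E}$ is
\[K=\{(t,v)\in[0,1]\times[-1,1]^E:\ v(x)=f_x(t)\text{ for all }x\in E\setminus\{t\}\}.\]
Define $p,u_x\in C(K)$ by $p(t,v)=t$ and $u_x(t,v)=v(x)$ for $x\in E$.
For $t\in[0,1]\setminus E$ put $u_t=0$. The fibre $p^{-1}[\{t\}]$ is denoted by $R_t$.
\end{definition}

If $t\notin E$, then $R_t$ is a single point. If $x\in E$, then $u_x$ maps $R_x$
homeomorphically onto $[-1,1]$, and $u_x=f_x\circ p$ outside $R_x$.
In the rest of this section $K$ is as in Definition \ref{split}.

\begin{proposition}\label{properties}
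$K$ is compact, Hausdorff, connected and first countable, and $C(K)$ has density $|E|$.
\end{proposition}

\begin{proof}
The complement of $K$ in the product is the union of the open sets
$\{(t,v):t\neq x,\ v(x)\neq f_x(t)\}$ for $x\in E$, so $K$ is compact and Hausdorff.
The fibres are nonempty and connected, so $p$ sends a partition of $K$ into two closed sets
to such a partition of $[0,1]$. Hence $K$ is connected. A point of $R_t$ is determined by the
values of $p$ and $u_t$, so it is a $G_\delta$ point, and the compact space $K$ is first countable.
For distinct $x,y\in E$ the function $u_y$ is constant on $R_x$, so $\|u_x-u_y\|\geq1$.
Thus the density is at least $|E|$, and it is at most $|E|$ by the Stone--Weierstrass theorem.
\end{proof}

\begin{lemma}\label{local}
Let $g\in C(K)$ and $\varepsilon>0$. There are rational intervals $U_1,\dots,U_n$
covering $[0,1]$, distinct points $t_i\in U_i$ and polynomials $P_i$ with rational coefficients such that
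for every $i\leq n$
\[|g-P_i\circ u_{t_i}|<\varepsilon\quad\text{on }p^{-1}[U_i].\]
\end{lemma}

\begin{proof}
Fix $t\in[0,1]$. On $R_t$ the function $g$ is a continuous function of $u_t$, so there is
a polynomial $P_t$ with rational coefficients such that $|g-P_t\circ u_t|<\varepsilon$ on $R_t$.
The image under $p$ of the set where $|g-P_t\circ u_t|\geq\varepsilon$ is compact and omits $t$,
so it is disjoint from a rational interval $U_t\ni t$. Take a finite subcover of $(U_t)_{t\in[0,1]}$.
\end{proof}

\section{A weakly anti-Ramsey family of splitting functions}

\begin{definition}\label{weak}
Let $(f_x)_{x\in E}$ be splitting functions. Distinct $x,y\in E$ \emph{meet at} $q\in[-1,1]$ if
\begin{enumerate}
\item $f_x(y)=f_y(x)=q$, and
\item for each $t\in[0,1]\setminus\{x,y\}$ at least two of $f_x(t)$, $f_y(t)$, $q$ are equal.
\end{enumerate}
The family $(f_x)_{x\in E}$ is \emph{weakly anti-Ramsey} if for every $m\geq 1$, every $m$-array
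$(x_i^\alpha)$ in $E$ and all nonempty relatively open $V_1,\dots,V_m\subseteq[-1,1]$ there are
$\alpha\neq\beta$ such that $x_i^\alpha$ and $x_i^\beta$ meet at a point of $V_i$ for every $i\leq m$.
\end{definition}

If $x$ and $y$ meet at $q$, then $u_y=q$ on $R_x$ and $u_x=q$ on $R_y$. Together with (2) this gives
\begin{equation}\label{three}
u_x(z)=u_y(z)\quad\text{or}\quad u_x(z)=q\quad\text{or}\quad u_y(z)=q
\qquad\text{for every }z\in K.
\end{equation}

\begin{theorem}\label{main}
Suppose that $K$ is induced by a weakly anti-Ramsey family $(f_x)_{x\in E}$.
If $G\subseteq C(K)$ is uncountable and has finite diameter $d$, then
\[\inf\{\|g-g'\|: g,g'\in G,\ g\neq g'\}\leq d/2.\]
In particular $C(K)$ has no uncountable equilateral set, and its unit ball has no
uncountable $(1+\varepsilon)$-separated set for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and apply Lemma \ref{local} to each element of $G$. There are countably many
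choices of $n$, $(U_i)_{i\leq n}$ and $(P_i)_{i\leq n}$, so one choice serves for distinct $g_\alpha\in G$,
$\alpha<\omega_1$. Let $t_i^\alpha\in U_i$ be the corresponding points, and put
$h_i^\alpha=P_i\circ u_{t_i^\alpha}$ and $[a_i,b_i]=P_i[[-1,1]]$. Thus
\begin{equation}\label{approx}
|g_\alpha-h_i^\alpha|<\varepsilon\quad\text{on }p^{-1}[U_i].
\end{equation}
Passing to an uncountable set of indices $\alpha$, we may assume that each map $\alpha\mapsto t_i^\alpha$
is an injection into $E$, or is constant, or has no values in $E$. Renumber so that the first case
holds exactly for $i\leq m$, where $0\leq m\leq n$. For $i>m$ the function $h_i^\alpha$ does not
depend on $\alpha$. If $m=0$, then $\|g_\alpha-g_\beta\|\leq2\varepsilon$ for all $\alpha,\beta$,
which gives \eqref{final} below. So let $m\geq1$.
A point lies in at most $m$ of the sets $\{t_1^\alpha,\dots,t_m^\alpha\}$, so uncountably many of
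these sets are pairwise disjoint. Hence we may assume that
$(t_i^\alpha:i\leq m,\ \alpha<\omega_1)$ is an $m$-array in $E$.

First fix $i\leq m$. By Definition \ref{weak} there are $\alpha\neq\beta$ such that
$t_i^\alpha$ and $t_i^\beta$ meet at some $q$ with $P_i(q)<a_i+\varepsilon$. On the fibre
$R_{t_i^\alpha}\subseteq p^{-1}[U_i]$ the function $h_i^\beta$ is constantly $P_i(q)$, while
$h_i^\alpha$ takes the value $b_i$ at some point $z$. By \eqref{approx},
\begin{equation}\label{range}
d\geq g_\alpha(z)-g_\beta(z)>b_i-a_i-3\varepsilon.
\end{equation}

Next, by the intermediate value theorem, the open sets
\[V_i=\{q\in[-1,1]:|P_i(q)-(a_i+b_i)/2|<\varepsilon\}\]
are nonempty. Take a new pair $\alpha\neq\beta$ such that $t_i^\alpha$ and $t_i^\beta$ meet at
some $q_i\in V_i$ for every $i\leq m$. For $i\leq m$ and $z\in K$ the numbers $h_i^\alpha(z)$ and
$h_i^\beta(z)$ lie in $[a_i,b_i]$, and by \eqref{three} either they are equal or one of them is
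$P_i(q_i)$. Using \eqref{range} we get
\[\|h_i^\alpha-h_i^\beta\|\leq(b_i-a_i)/2+\varepsilon<d/2+3\varepsilon.\]
For $i>m$ we have $h_i^\alpha=h_i^\beta$. As the sets $p^{-1}[U_i]$ cover $K$, \eqref{approx} gives
\begin{equation}\label{final}
\|g_\alpha-g_\beta\|\leq d/2+5\varepsilon.
\end{equation}
Since $\varepsilon$ was arbitrary, the inequality of the theorem follows.
For an $r$-equilateral $G$ it would say that $r\leq r/2$, and for a
$(1+\varepsilon)$-separated $G$ in the unit ball that $1+\varepsilon\leq1$.
\end{proof}

Every sequence which is anti-Ramsey in the sense of \cite[Definition 3.1]{equi} is weakly
anti-Ramsey, so Theorem \ref{main} applies to the spaces of that paper too.
Indeed, uncountably many rows of a given array lie in one product $I_1\times\dots\times I_m$
of pairwise disjoint open intervals with rational endpoints. For rationals $q_i=q_i'\in V_i$ that
definition provides $\alpha<\beta$ and, for each $i$, disjoint intervals $J_i^\alpha\ni x_i^\alpha$ and
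$J_i^\beta\ni x_i^\beta$ such that $f_{x_i^\alpha}=q_i$ on $J_i^\beta$,
$f_{x_i^\beta}=q_i$ on $J_i^\alpha$, and the two functions agree elsewhere.
So $x_i^\alpha$ and $x_i^\beta$ meet at $q_i$.

\section{An ultrametric and a Luzin set}

Let $D\subseteq[0,1]$ be the middle-thirds Cantor set. The digits of a point of $D$ are those of
its ternary expansion with digits $0$ and $2$, numbered from $1$. For $s,t\in[0,1]$ put
\[\rho(s,t)=2\max\{\dist(r,D):\min(s,t)\leq r\leq\max(s,t)\}.\]
This function is continuous and symmetric. It is positive for $s\neq t$, because $D$ is closed and
contains no interval. So for $x\in D$ we can define a splitting function by
\begin{equation}\label{formula}
f_x(t)=\cos\big(\log_3\rho(x,t)\big),\qquad t\in[0,1]\setminus\{x\}.
\end{equation}

\begin{lemma}\label{meet}
If $x,y\in D$ first differ at the $k$-th digit, then they meet at $\cos k$.
\end{lemma}

\begin{proof}
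The longest gap of $D$ between $x$ and $y$ has length $3^{-k}$. So $\rho(x,y)=3^{-k}$ and
$f_x(y)=f_y(x)=\cos k$. Let $t\notin\{x,y\}$. Each of the three closed intervals with endpoints
among $x,y,t$ is covered by the other two. Hence none of the numbers
$\rho(x,t)$, $\rho(y,t)$, $\rho(x,y)$ exceeds both of the others, and so two of them are equal.
Then two of $f_x(t)$, $f_y(t)$, $\cos k$ are equal.
\end{proof}

\begin{definition}\label{luzin}
An uncountable $E\subseteq D$ is \emph{strongly Luzin} if for every $m\geq1$ the set of rows of every
$m$-array in $E$ is somewhere dense in $D^m$.
\end{definition}

\begin{proposition}\label{luzinweak}
If $E\subseteq D$ is strongly Luzin, then the family $(f_x)_{x\in E}$ given by \eqref{formula}
is weakly anti-Ramsey.
\end{proposition}

\begin{proof}
For a finite string $s$ of digits let $[s]$ be the clopen set of points of $D$ which begin with $s$.
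Let $(x_i^\alpha)$ and $V_1,\dots,V_m$ be as in Definition \ref{weak}. The rows are dense in
some box $[s_1]\times\dots\times[s_m]$. As $\pi$ is irrational, every tail of the sequence
$(\cos k)_{k\geq1}$ is dense in $[-1,1]$. So we can extend each $s_i$ to a string $w_i$ of length
$k_i-1$, where $\cos k_i\in V_i$. Choose a row $\alpha$ in $\prod_{i\leq m}[w_i0]$ and a row
$\beta$ in $\prod_{i\leq m}[w_i2]$. By Lemma \ref{meet}, $x_i^\alpha$ and $x_i^\beta$ meet at
$\cos k_i$ for every $i\leq m$.
\end{proof}

The next lemma is well known (see \cite{partition, krs}). We include a proof for completeness.

\begin{lemma}\label{exists}
CH implies that there is a strongly Luzin set. After adding $\kappa\geq\omega_1$ Cohen reals to any
model of ZFC there is one of cardinality $\kappa$.
\end{lemma}

\begin{proof}
Let $H\subseteq D^m$ be closed and nowhere dense. If $m=1$, put $B(H)=H$. If $m>1$, let $B(H)$
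be the set of $x\in D$ for which the section $H_x=\{y\in D^{m-1}:(x,y)\in H\}$ has nonempty interior.
This is the union of the closed nowhere dense sets $\{x:\{x\}\times W\subseteq H\}$, where $W$
runs through a countable base of nonempty open sets. So $B(H)$ is meager in both cases.

Assume CH and list the closed nowhere dense subsets of all the spaces $D^m$ as
$(F_\gamma)_{\gamma<\omega_1}$. We define recursively points $x_\alpha\in D$ and increasing countable
families $\HH_\alpha$ of closed nowhere dense sets. Let $\HH_\alpha$ consist of the sets $F_\gamma$ for
$\gamma\leq\alpha$ and of the sections $H_{x_\beta}$, where $\beta<\alpha$ and $H\in\HH_\beta$ lies in
some $D^m$ with $m>1$. By the Baire theorem, choose $x_\alpha$ different from the earlier points and
outside $B(H)$ for all $H\in\HH_\alpha$. Put $E=\{x_\alpha:\alpha<\omega_1\}$.

Suppose that $F_\gamma\subseteq D^m$ and $\gamma\leq\alpha_1<\dots<\alpha_m$. Taking successive sections
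of $F_\gamma$ at $x_{\alpha_1},\dots,x_{\alpha_{m-1}}$ we reach a subset of $D$ which belongs to
$\HH_{\alpha_m}$ and so omits $x_{\alpha_m}$. Thus $(x_{\alpha_1},\dots,x_{\alpha_m})\notin F_\gamma$.
Given an $m$-array in $E$, we may assume, after permuting the coordinates, that uncountably many
of its rows are increasing in the enumeration of $E$. For each $\gamma$, only countably many rows involve a point
$x_\beta$ with $\beta<\gamma$. So no $F_\gamma$ contains all the rows, that is, they are somewhere dense.

For the second statement, identify $D$ with $2^\omega$ and let $E$ be the set of the added Cohen reals.
By the standard facts on product forcing (\cite[Chapter VIII]{kunen}), a closed nowhere dense
$F\subseteq D^m$ is coded in the extension by countably many of them, and any $m$ distinct remaining ones
form a Cohen generic point of $D^m$ over that extension. Such a point is not in $F$.
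So $F$ contains only countably many rows of any $m$-array in $E$.
\end{proof}

\begin{theorem}\label{example}
Suppose that there is a strongly Luzin set $E$. Then there is a connected, first countable, compact
Hausdorff $K$ such that $C(K)$ has density $|E|$, has no uncountable equilateral set, and has no
uncountable $(1+\varepsilon)$-separated set in its unit ball for any $\varepsilon>0$.
The existence of such a space of density $\omega_1$ follows from CH and is also relatively consistent with
the negation of CH.
\end{theorem}

\begin{proof}
Let $K$ be induced by the functions \eqref{formula} for $x\in E$, and apply
Propositions \ref{properties} and \ref{luzinweak} and Theorem \ref{main}. The last sentence follows
from Lemma \ref{exists} with $\kappa=\omega_2$, since uncountable subsets of strongly Luzin
sets are strongly Luzin.
\end{proof}

Like the space of \cite{equi}, this $K$ is hereditarily Lindel\"of and hereditarily separable,
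because by \cite{mv} the failure of either property yields an uncountable equilateral set.

\section{Equilateral sets under Martin's axiom}

We use one classical consequence of MA and the negation of CH: the product of two c.c.c.\ partial orders
is c.c.c.\ (see \cite[Chapter 16]{jech}).

\begin{theorem}\label{martin}
Assume MA and the negation of CH, or only that the square of every c.c.c.\ partial order is c.c.c.
If $K$ is compact Hausdorff and $C(K)$ is nonseparable, then the unit sphere of $C(K)$ contains an
uncountable $2$-equilateral set. This set is $(1+\varepsilon)$-separated for every $0<\varepsilon<1$.
\end{theorem}

\begin{proof}
Let $\PP$ consist of the pairs $(A,B)$ of disjoint closed subsets of $K$, ordered by reverse
inclusion in both coordinates. Conditions $(A,B)$ and $(A',B')$ are incompatible exactly when $A$ meets $B'$
or $A'$ meets $B$. To each $(A,B)$ assign a continuous function $K\rightarrow[-1,1]$ equal to $1$ on
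$A$ and to $-1$ on $B$. Incompatible conditions receive functions at distance $2$, necessarily of norm one.
So it is enough to show that $\PP$ is not c.c.c., and by the hypothesis it is enough to find
an uncountable antichain in $\PP\times\PP$.

As $C(K)$ is nonseparable, no countable subset of it separates the points of $K$. So we can choose
recursively $x_\alpha,y_\alpha\in K$ and $g_\alpha\in C(K)$ for $\alpha<\omega_1$ such that
\[g_\beta(x_\alpha)=g_\beta(y_\alpha)\ \text{ for }\beta<\alpha,\qquad
g_\alpha(x_\alpha)=1,\qquad g_\alpha(y_\alpha)=-1.\]
Consider the conditions
\[p_\alpha=\big(\{z:g_\alpha(z)\geq0\},\{y_\alpha\}\big),\qquad
q_\alpha=\big(\{x_\alpha\},\{z:g_\alpha(z)\leq0\}\big).\]
Let $\beta<\alpha$. If the common value $g_\beta(x_\alpha)=g_\beta(y_\alpha)$ is nonnegative, then
$p_\alpha$ and $p_\beta$ are incompatible. Otherwise $q_\alpha$ and $q_\beta$ are.
Hence $\{(p_\alpha,q_\alpha):\alpha<\omega_1\}$ is the required antichain.
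\end{proof}

\end{document}
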